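# A Short Proof of the Exel–Vershik Uniqueness Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Exel and Vershik that a gauge-covariant representation of an endomorphism crossed-product $A\rtimes_{\alpha,\mathcal L}\mathbb N$ is faithful as soon as it is faithful on $A$. Earlier proofs analyze the fixed point algebra of the gauge action as an inductive limit. We replace that analysis by one observation: no nonzero element of the crossed-product annihilates $AS$, where $S$ is the canonical isometry. The same argument identifies the Arzumanian–Vershik algebras and the groupoid algebras of covering maps as crossed-products. It also gives the uniqueness theorem for topologically free covering maps and the criterion for their algebras to be simple.

## 1. Introduction

A non-invertible transformation gives rise to C\*-algebras in several ways. Arzumanian and Vershik [2] worked with operators on an $L^2$ space, Deaconu [7] and Renault [21] with groupoids, and Exel [9] with generators and relations. Comparing these constructions comes down to deciding when a representation of Exel's crossed-product $A\rtimes_{\alpha,\mathcal L}\mathbb N$ is faithful.

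Exel and Vershik [12] based their comparison on a gauge-invariant uniqueness theorem in the tradition of an Huef and Raeburn [15]. It says that a \*-homomorphism which is faithful on $A$ and covariant for the gauge action is faithful [12: 4.2]. Our purpose is to give a simpler proof of this theorem.

The known proofs follow a common plan. One averages over the circle to pass to the fixed point algebra. One shows that the "cores" $\sum_{i\le n}\overline{\operatorname{span}}\,AS^iS^{*i}A$ are C\*-algebras and that the fixed point algebra is their inductive limit. One then reduces to a single core and argues by induction on $n$. In [12] the last step is supplied by the theory of higher order redundancies from [10]. Brownlowe and Raeburn [4] deduce the theorem instead from its analogue for Cuntz–Pimsner algebras, for which see [13] and [17]. The shortest proof of that analogue known to us is due to Kakariadis [16], and was carried further by Frei [14]. It follows the same plan.

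We dispense with the tower of cores, the description of the fixed point algebra, the inductive limit, and Hilbert module theory. In their place we show that an *arbitrary* element $x$ of the crossed-product with $xAS=0$ is zero, because $x^*x$ is then given by one of the defining relations (Lemma 4.1). A single compression turns this into a test for faithfulness (Theorem 4.2), of which the uniqueness theorem is a special case (Theorem 4.3).

The other principal results of [12] follow from the same test. We obtain the two isomorphism theorems (Theorems 6.1 and 7.2), the presentation by generators and relations (Corollary 7.3), uniqueness under topological freeness (Theorem 8.1), and the simplicity criterion (Theorem 9.2). For the last two, [12] needs a second argument, based on Watatani's index and a conditional expectation onto $C(X)$. Neither appears here, and no result of [9], [10] or [12] is assumed.

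Several of our ingredients are borrowed. An approximate unit is used in the inductive step of [16] much as in Lemma 4.1. What we add is that the device applies to the whole algebra, with no reference to degree or length, and that this makes the cores unnecessary. The inequality in Theorem 4.2 is of the type introduced by O'Donovan [18]; see [3] and [1] for versions involving endomorphisms. Compressing a polynomial towards the coefficient algebra goes back to Cuntz [6]. Our compression is closest to that of Eryüzlü Paulovicks and Tomforde [8: Section 3], who control its norm by the analysis of cores in [13]. The theorems of [14], [16] and [17] cover general C\*-correspondences, whereas we stay in the setting of [12].

## 2. The algebras

Let $T$ be a measure preserving transformation of a probability space $(X,\mu)$, and let $W\delta_n=\delta_{n+1}$ be the bilateral shift on $\ell^2(\mathbb Z)$. The *generalized Arzumanian–Vershik algebra* $\widetilde{AV}(X,T,\mu)$ acts on $L^2(X,\mu)\otimes\ell^2(\mathbb Z)$. It is generated by the operators $M_f\otimes1$, where $M_f$ is multiplication by $f\in L^\infty(X,\mu)$, together with $R\otimes W$, where $R\eta=\eta\circ T$.

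If instead $T$ is a (surjective) covering map of a compact Hausdorff space $X$, one has a groupoid algebra $C^*(X,T)$, which we recall in Section 7. Both algebras will turn out to be instances of the following construction from [9].

**2.1. Standing Hypotheses.**

(i) $A$ is a unital C\*-algebra and $\alpha$ is a unital \*-endomorphism of $A$.

(ii) $\mathcal L:A\to A$ is a positive linear map with $\mathcal L(1)=1$ and $\mathcal L(a\alpha(b))=\mathcal L(a)b$ for all $a,b\in A$.

Taking adjoints gives $\mathcal L(\alpha(b)a)=b\mathcal L(a)$. Moreover $\mathcal L\circ\alpha=\mathrm{id}$, so $\alpha$ is injective.

**2.2. Definition.** Let $\mathcal T$ be the universal unital C\*-algebra generated by a unital \*-homomorphic image of $A$ and an element $\hat S$ such that
$$\hat Sa=\alpha(a)\hat S,\qquad \hat S^*a\hat S=\mathcal L(a),\qquad a\in A.$$
Let $\hat{\mathcal K}$ be the closed linear span of $A\hat S\hat S^*A$. A *redundancy* is a pair $(a,k)\in A\times\hat{\mathcal K}$ with $(a-k)A\hat S=0$. The *crossed-product*
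$$D=A\rtimes_{\alpha,\mathcal L}\mathbb N$$
is the quotient of $\mathcal T$ by the closed ideal generated by the elements $a-k$, where $(a,k)$ is a redundancy.

We write $q:\mathcal T\to D$ for the quotient map and $S=q(\hat S)$. This is an isometry, since $\mathcal L(1)=1$.

A \*-homomorphism $\pi$ defined on $D$ is *faithful on $A$* if $a\in A\mapsto\pi(a)$ is injective. When such a $\pi$ exists, $A$ embeds in both $\mathcal T$ and $D$, so we shall need no separate embedding theorem. (In [12] the algebra $A$ is viewed inside $D$ throughout. See [4: Section 4] for exactly when this is possible.)

## 3. Preliminaries

A *monomial of degree $i-j$* is an element $aS^iS^{*j}b$, with $a,b\in A$ and $i,j\ge0$. A *polynomial* is a finite sum of monomials.

Every word in $A$, $S$ and $S^*$ is a monomial. Indeed, the relation $S^*aS=\mathcal L(a)$ shortens the word until no $S^*$ stands to the left of an $S$. The relation $Sa=\alpha(a)S$ and its adjoint then move the coefficients outwards. Hence the polynomials are dense in $D$.

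Put $\mathcal M_n=\overline{AS^n}$, so that $\mathcal M_0=A$. The relations give
$$A\mathcal M_n\subseteq\mathcal M_n,\qquad S\mathcal M_n\subseteq\mathcal M_{n+1},\qquad S^*\mathcal M_{n+1}\subseteq\mathcal M_n.$$
Therefore, for $n\ge j$ and $d\ge0$,
$$(aS^iS^{*j}b)\,\mathcal M_n\subseteq\mathcal M_{n+i-j},\qquad \mathcal M_n^*\mathcal M_{n+d}\subseteq\mathcal M_d.\tag{3.1}$$

For $z\in\mathbb T$, the automorphism of $\mathcal T$ which fixes $A$ and sends $\hat S$ to $z\hat S$ fixes $\hat{\mathcal K}$ pointwise. It therefore descends to an automorphism $\gamma_z$ of $D$. This is the *gauge action*, and it multiplies a monomial of degree $d$ by $z^d$. The average
$$F(x)=\int_{\mathbb T}\gamma_z(x)\,dz$$
is a positive contraction which fixes the monomials of degree zero and kills the others. If $x\ge0$ is nonzero, then $F(x)\ne0$, as one sees by applying a state which does not vanish at $x$.

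We shall also use a textbook fact: the sum of a C\*-subalgebra and a closed ideal of a C\*-algebra is closed [19: 1.5.8].

## 4. Faithfulness of representations

The following lemma is the only point in this section at which the redundancy relations are used.

**4.1. Lemma.** *Suppose that $A$ embeds in $D$. If $x\in D$ and $x\mathcal M_n=0$ for some $n$, then $x=0$.*

*Proof.* It suffices to treat $n=1$. Indeed, $\mathcal M_{n-1}\mathcal M_1\subseteq\mathcal M_n$, so that case lets us lower $n$ until we reach $\mathcal M_0$, which contains $1$.

Since $\hat S\hat S^*a\hat S=\alpha(\mathcal L(a))\hat S$, the space $\hat{\mathcal K}$ is a C\*-algebra and $\hat{\mathcal K}A\hat S\subseteq\overline{A\hat S}$. Its image $\mathcal K=q(\hat{\mathcal K})$ is a closed ideal of $C^*(A,\mathcal K)$, so $A+\mathcal K$ is closed.

Let $(e_\lambda)$ be an approximate unit of $\mathcal K$ and put $r_\lambda=1-e_\lambda$. For $a\in A$ we have $r_\lambda aS=(r_\lambda aSS^*)S\to0$. So for a monomial $y=aS^iS^{*j}b$, either $i+j>0$ and $r_\lambda yr_\lambda\to0$, or $i=j=0$ and $r_\lambda yr_\lambda\in A+\mathcal K$. Since $\|r_\lambda\|\le1$, linearity and density give
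$$\operatorname{dist}(r_\lambda yr_\lambda,\ A+\mathcal K)\to0,\qquad y\in D.$$
Now $x\mathcal K=0$, so $r_\lambda x^*xr_\lambda=x^*x$. Hence $x^*x=q(a-k)$ for some $a\in A$ and $k\in\hat{\mathcal K}$.

Given $b\in A$, the element $w=(a-k)b\hat S$ lies in $\overline{A\hat S}$, so $w^*w\in A$. Also $q(w)=x^*xbS=0$. As $q$ is injective on $A$, we get $w=0$. Thus $(a,k)$ is a redundancy, and $x^*x=q(a-k)=0$. $\square$

**4.2. Theorem.** *Let $\pi$ be a \*-homomorphism from $D$ to a C\*-algebra. Suppose that*
$$\|a\|\le\|\pi(a+t+t^*)\|\tag{$*$}$$
*for every $a\in A$ and every finite sum $t=\sum_{d\ge1}a_dS^d$ with $a_d\in A$. Then $\pi$ is faithful.*

*Proof.* Taking $t=0$ shows that $A$ embeds in $D$. By continuity, $(*)$ holds for all $t\in\sum_{d\ge1}\mathcal M_d$.

If $\pi$ is not faithful, there is $x\ge0$ in its kernel with $\|F(x)\|=2$. Choose a self-adjoint polynomial $y$ with $\|x-y\|<1$, so that $\|\pi(y)\|<1$. Write
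$$y=y_0+u+u^*,$$
where $y_0=F(y)$ is a sum of monomials of degree zero and $u$ is a sum of monomials of positive degree. Since $\|F(x)-y_0\|<1$, the spectrum of $y_0$ contains a point greater than $1$. So $c=(y_0-1)_+$ is nonzero.

Let $n$ exceed all exponents occurring in these monomials. By (3.1) we have $y_0\mathcal M_n\subseteq\mathcal M_n$. Hence $c\mathcal M_n\subseteq\mathcal M_n$, because $c$ lies in the closed span of the powers of $y_0$. Lemma 4.1 provides $m\in c\mathcal M_n$ with $\|m\|=1$. From $c(y_0-1)c\ge0$ we get $m^*y_0m\ge m^*m$.

By (3.1) again, $a=m^*y_0m$ lies in $A$ and $t=m^*um$ lies in $\sum_{d\ge1}\mathcal M_d$. Therefore
$$1\le\|a\|\le\|\pi(a+t+t^*)\|=\|\pi(m^*ym)\|\le\|\pi(y)\|<1,$$
a contradiction. $\square$

This yields the theorem of Exel and Vershik [12: 4.2].

**4.3. Theorem.** *Assume (2.1), and let $\pi:A\rtimes_{\alpha,\mathcal L}\mathbb N\to B$ be a \*-homomorphism which is faithful on $A$. If the circle acts on the C\*-algebra $B$ by automorphisms $\beta_z$ with $\beta_z\circ\pi=\pi\circ\gamma_z$, then $\pi$ is faithful.*

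*Proof.* For $x=a+t+t^*$ as in $(*)$ we have $F(x)=a$. Hence
$$\|a\|=\|\pi(F(x))\|\le\int_{\mathbb T}\|\beta_z(\pi(x))\|\,dz=\|\pi(x)\|.\qquad\square$$

## 5. States

Let $\phi$ be a state on $A$ with $\phi\circ\mathcal L=\phi$, and let $(\rho,H,\xi)$ be its GNS triple. Then $\phi\circ\alpha=\phi\circ\mathcal L\circ\alpha=\phi$, so the formula $R\rho(a)\xi=\rho(\alpha(a))\xi$ defines an isometry $R$ on $H$. The next result is [12: 5.5], and we use the representation constructed there.

**5.1. Theorem.** *If $\rho$ is faithful, then $D$ has a faithful representation $\pi$ on $H\otimes\ell^2(\mathbb Z)$ with $\pi(a)=\rho(a)\otimes1$ and $\pi(S)=R\otimes W$.*

*Proof.* Clearly $R\rho(a)=\rho(\alpha(a))R$. For $a,b,c\in A$,
$$\langle\rho(a)R\rho(b)\xi,\ R\rho(c)\xi\rangle=\phi\big(\alpha(c^*)a\alpha(b)\big)=\phi\big(c^*\mathcal L(a)b\big),$$
so $R^*\rho(a)R=\rho(\mathcal L(a))$. The stated formulas thus define a representation $\Pi$ of $\mathcal T$.

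The vectors $\Pi(b\hat S)(\xi\otimes\delta_n)=\rho(b)\xi\otimes\delta_{n+1}$ span a dense subspace. Hence $\Pi(a-k)=0$ for every redundancy $(a,k)$, and $\Pi$ descends to a representation $\pi$ of $D$. The compression of $\pi(a+t+t^*)$ to $H\otimes\delta_0$ is $\rho(a)$, which gives $(*)$. $\square$

## 6. The Arzumanian–Vershik algebra

Let $T$ preserve the probability measure $\mu$ on $X$. As in [12], assume that $\mu$ disintegrates along $T$. This means that there are probability measures $\mu^x$ on the fibers $T^{-1}(x)$ such that
$$\mathcal L(f)(x)=\int f\,d\mu^x\qquad\text{satisfies}\qquad\int\mathcal L(f)\,d\mu=\int f\,d\mu$$
for every integrable $f$. With $A=L^\infty(X,\mu)$ and $\alpha(f)=f\circ T$, the hypotheses (2.1) hold. We recover [12: 6.1].

**6.1. Theorem.** *$L^\infty(X,\mu)\rtimes_{\alpha,\mathcal L}\mathbb N$ is isomorphic to $\widetilde{AV}(X,T,\mu)$.*

*Proof.* Apply Theorem 5.1 to $\phi(f)=\int f\,d\mu$. Here $H=L^2(X,\mu)$, $\rho(f)=M_f$ and $R\eta=\eta\circ T$. $\square$

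## 7. The algebra $C^*(X,T)$

From now on $T$ is a covering map of a compact Hausdorff space $X$. The function $N(x)=\#T^{-1}(x)$ is finite and locally constant; we do not require it to be constant. We take $A=C(X)$ and
$$\alpha(f)=f\circ T,\qquad\mathcal L(f)(x)=\frac1{N(x)}\sum_{Ty=x}f(y).$$
Local inverses of $T$ show that $\mathcal L(f)$ is continuous, and (2.1) holds. Fix a finite partition of unity $(w_i)$ subordinate to open sets on which $T$ is injective, and put $u_i=(\alpha(N)w_i)^{1/2}$.

The étale groupoid of [7] and [21] is
$$\Gamma=\{(x,l-j,y):j,l\ge0,\ T^jx=T^ly\}.$$
Its topology is generated by the sets
$$Z(U,j,l,V)=\{(x,l-j,y):x\in U,\ y\in V,\ T^jx=T^ly\},$$
with $U,V\subseteq X$ open. The algebra $C^*(X,T)$ is the C\*-completion of $C_c(\Gamma)$ under the operations
$$(gh)(x,n,z)=\sum_{(x,m,y)\in\Gamma}g(x,m,y)\,h(y,n-m,z),\qquad h^*(x,n,y)=\overline{h(y,-n,x)}.$$
About its norm we need only that $\sup|h|\le\|h\|$ for $h\in C_c(\Gamma)$. This holds because the values of $h$ are matrix entries of the regular representations [20: II.4.1].

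Identify $C(X)$ with the functions supported on the units $(x,0,x)$. Let $v(x,-1,Tx)=N(Tx)^{-1/2}$, with $v=0$ elsewhere. Convolving gives
$$vf=\alpha(f)v,\qquad v^*fv=\mathcal L(f),\qquad\sum_iu_ivv^*u_i=1.\tag{7.1}$$
For the last identity, note that $vv^*$ equals $1/N(Tx)$ at the points $(x,0,y)$ with $Tx=Ty$ and vanishes elsewhere. At such a point $u_i(x)u_i(y)=0$ unless $x=y$.

The next two results are [12: 9.1 and 9.2].

**7.2. Theorem.** *There is an isomorphism $\pi:C(X)\rtimes_{\alpha,\mathcal L}\mathbb N\to C^*(X,T)$ which fixes $C(X)$ and sends $S$ to $v$.*

*Proof.* The first two relations in (7.1) define a \*-homomorphism $\Pi$ on $\mathcal T$. For a redundancy $(a,k)$ we have $\Pi(a-k)u_iv=0$ for all $i$, so $\Pi(a-k)=0$ by the third relation. Thus $\Pi$ descends to $\pi$. The function $\pi(a+t+t^*)$ restricts to $a$ on the units. So $(*)$ holds and $\pi$ is injective.

For surjectivity put $c_j(x)=\prod_{i=1}^jN(T^ix)^{-1/2}$. Then $v^jv^{*l}$ equals $c_j(x)c_l(y)$ on $Z(X,j,l,X)$ and vanishes elsewhere. By a partition of unity, $C_c(\Gamma)$ is spanned by functions $h$ supported in sets $Z=Z(U,j,l,V)$ for which $T^j|_U$ and $T^l|_V$ are injective.

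The first coordinate maps such a $Z$ homeomorphically onto an open subset of $U$. So $h(x,l-j,y)=f(x)$ on $Z$, for some $f\in C(X)$ supported in that subset. Choose $g\in C(X)$ supported in $V$ and equal to $1$ at the third coordinate of every point of $\operatorname{supp}h$. Then $h=(f/c_j)\,v^jv^{*l}\,(g/c_l)$ lies in the range of $\pi$. $\square$

**7.3. Corollary.** *$C^*(X,T)$ is the universal unital C\*-algebra generated by $C(X)$ and an isometry $v$ subject to (7.1).*

*Proof.* The first paragraph of the preceding proof shows that any solution of (7.1) defines a \*-homomorphism on $D\cong C^*(X,T)$. $\square$

## 8. Topological freeness

The map $T$ is *topologically free* if $\{x:T^nx=T^mx\}$ has empty interior whenever $n\ne m$. Since $T$ is open, this amounts to saying that
$$P_d=\{x:T^dx=x\}$$
has empty interior for each $d\ge1$. Indeed, if $T^{m+d}=T^m$ on an open set $U$, then $T^m(U)\subseteq P_d$.

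The following is [12: 10.3]; a converse is proved in [5]. The cut-off function in the proof is the customary one, as in [11] and [12: 10.2].

**8.1. Theorem.** *Let $T$ be topologically free. Then every \*-homomorphism on $C(X)\rtimes_{\alpha,\mathcal L}\mathbb N$ which is faithful on $C(X)$ is faithful. Consequently every nonzero closed ideal contains a nonzero element of $C(X)$.*

*Proof.* Let $\pi$ be faithful on $C(X)$, let $a\in C(X)$, and let $t=\sum_{d=1}^na_dS^d$. The complement of $P_1\cup\dots\cup P_n$ is dense. A point $x$ in it has a neighborhood $U$ disjoint from $T(U),\dots,T^n(U)$. Choose a continuous $h:X\to[0,1]$ which vanishes off $U$ and has $h(x)=1$. Then
$$hth=\sum_{d=1}^na_d\,h\,(h\circ T^d)\,S^d=0,$$
and hence
$$|a(x)|\le\|\pi(hah)\|=\|\pi(h(a+t+t^*)h)\|\le\|\pi(a+t+t^*)\|.$$
Taking the supremum over these $x$ gives $(*)$. For the statement about ideals, apply this to the quotient map. $\square$

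## 9. Simplicity

A set $Y\subseteq X$ is *invariant* if $T^{-1}(Y)=Y$. The map $T$ is *irreducible* if $\emptyset$ and $X$ are the only closed, equivalently the only open, invariant sets. The arguments of this section are abridged versions of those in [12: Section 11].

**9.1. Proposition.** *If $X$ is infinite and $T$ is irreducible, then $T$ is topologically free.*

*Proof.* Suppose that the interior $U$ of some $P_d$ is nonempty. Since $T$ is open and $T(P_d)\subseteq P_d$, we have $T(U)\subseteq U$. So the open sets $T^{-n}(U)$ increase, and their union is invariant, hence equal to $X$. By compactness $T^{-n}(U)=X$ for some $n$, and by surjectivity $U=X$. Thus $T^d=\mathrm{id}$, and every orbit is a finite invariant set. Irreducibility now forces $X$ to be finite. $\square$

**9.2. Theorem.** *Let $T$ be a covering map of an infinite compact Hausdorff space $X$. Then $C(X)\rtimes_{\alpha,\mathcal L}\mathbb N$ is simple if and only if $T$ is irreducible.*

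*Proof.* Let $T$ be irreducible and let $J$ be a nonzero closed ideal. By Proposition 9.1 and Theorem 8.1, $J\cap C(X)=C_0(U)$ for a nonempty open set $U$. By Theorem 7.2, the relations (7.1) hold for $S$. So for every $f\ge0$ in $C_0(U)$, the ideal $J$ contains
$$S^*fS=\mathcal L(f)\qquad\text{and}\qquad\sum_iu_iSfS^*u_i=\alpha(f).$$
The first gives $T(U)\subseteq U$ and the second gives $T^{-1}(U)\subseteq U$. Hence $U$ is invariant, so $U=X$ and $1\in J$.

Conversely, let $Y$ be a closed invariant set other than $\emptyset$ and $X$. Then $T|_Y$ is a covering map of $Y$ whose fibers are full fibers of $T$. Restriction to $Y$ therefore respects $\alpha$ and $\mathcal L$, and carries the $u_i$ to functions of the same kind for $Y$. Corollary 7.3 gives a unital \*-homomorphism $C^*(X,T)\to C^*(Y,T|_Y)$ extending the restriction map. Its kernel is a proper ideal containing $C_0(X\setminus Y)\ne0$. $\square$

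## References

Numbered statements of [12] refer to its arXiv version of March 2002.

[1] A. B. Antonevich, V. I. Bakhtin and A. V. Lebedev, "Crossed product of a C\*-algebra by an endomorphism, coefficient algebras and transfer operators", arXiv:math/0502415.

[2] V. A. Arzumanian and A. M. Vershik, "Factor representations of the crossed product of a commutative C\*-algebra and a semigroup of its endomorphisms", *Dokl. Akad. Nauk SSSR* **238** (1978), 513–517.

[3] S. Boyd, N. Keswani and I. Raeburn, "Faithful representations of crossed products by endomorphisms", *Proc. Amer. Math. Soc.* **118** (1993), 427–436.

[4] N. Brownlowe and I. Raeburn, "Exel's crossed product and relative Cuntz–Pimsner algebras", *Math. Proc. Cambridge Philos. Soc.* **141** (2006), 497–508, arXiv:math/0408324.

[5] T. M. Carlsen and S. Silvestrov, "On the Exel crossed product of topological covering maps", arXiv:0811.0056.

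[6] J. Cuntz, "Simple C\*-algebras generated by isometries", *Comm. Math. Phys.* **57** (1977), 173–185.

[7] V. Deaconu, "Groupoids associated with endomorphisms", *Trans. Amer. Math. Soc.* **347** (1995), 1779–1786.

[8] M. Eryüzlü Paulovicks and M. Tomforde, "A Cuntz–Krieger uniqueness theorem for Cuntz–Pimsner algebras", arXiv:2212.00248.

[9] R. Exel, "A new look at the crossed-product of a C\*-algebra by an endomorphism", *Ergodic Theory Dynam. Systems* **23** (2003), 1733–1750.

[10] R. Exel, "Crossed-products by finite index endomorphisms and KMS states", *J. Funct. Anal.* **199** (2003), 153–188.

[11] R. Exel, M. Laca and J. Quigg, "Partial dynamical systems and C\*-algebras generated by partial isometries", *J. Operator Theory* **47** (2002), 169–186.

[12] R. Exel and A. Vershik, "C\*-algebras of irreversible dynamical systems", *Canad. J. Math.* **58** (2006), 39–63, arXiv:math/0203185.

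[13] N. J. Fowler, P. S. Muhly and I. Raeburn, "Representations of Cuntz–Pimsner algebras", *Indiana Univ. Math. J.* **52** (2003), 569–605.

[14] A. Frei, "Relative Cuntz–Pimsner algebras: classification of gauge-equivariant representations: a simple and complete picture", arXiv:2301.03083.

[15] A. an Huef and I. Raeburn, "The ideal structure of Cuntz–Krieger algebras", *Ergodic Theory Dynam. Systems* **17** (1997), 611–624.

[16] E. T. A. Kakariadis, "A note on the gauge invariant uniqueness theorem for C\*-correspondences", *Israel J. Math.* **215** (2016), 513–521, arXiv:1404.2569.

[17] T. Katsura, "On C\*-algebras associated with C\*-correspondences", *J. Funct. Anal.* **217** (2004), 366–401.

[18] D. P. O'Donovan, "Weighted shifts and covariance algebras", *Trans. Amer. Math. Soc.* **208** (1975), 1–25.

[19] G. K. Pedersen, "C\*-algebras and their automorphism groups", Academic Press, 1979.

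[20] J. Renault, "A groupoid approach to C\*-algebras", Lecture Notes in Mathematics 793, Springer, 1980.

[21] J. Renault, "Cuntz-like algebras", in *Operator theoretical methods* (Timişoara, 1998), Theta Foundation, 2000, 371–386.
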